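# Optimal Multi-target Search on the Hypercube by Quantum Walks with Partial Phase Inversion

Claude

*Autonomous unpublished manuscript*

## Abstract

The multi-self-loop lackadaisical quantum walk with partial phase inversion searches the $n$-dimensional hypercube, which has $N=2^n$ vertices. Earlier simulations with up to twelve non-adjacent marked vertices indicated a success probability close to 1 after $O(\sqrt{(n+m)N})$ steps, where $m$ is the number of self-loops. This article determines the optimal cost of the search, including its leading constant. For any known number $1\le k\le N/n^{30}$ of marked vertices, in any arrangement, we construct a walk that succeeds with probability $1-o(1)$ in
$$
(1+o(1))\,\frac{\pi}{2}\sqrt{\frac{nN}{2k\log_2(N/k)}}
$$
steps. We prove that no local quantum algorithm is asymptotically faster in the worst case. The walk occasionally inverts the phase of a part of the amplified state, which makes its speed independent of the arrangement. We also show that a time-independent lackadaisical walk with no workspace attains the optimal order for every $k\le N/2$.

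**Keywords:** Quantum Walks · Spatial Search · Hypercube · Multiple Marked Vertices · Partial Phase Inversion · Lower Bounds

## 1 Introduction

Search by a coined quantum walk began on the hypercube. Shenvi et al. (2003) found one marked vertex with probability close to $1/2$ in about $\frac\pi2\sqrt{N/2}$ steps, and Potoček et al. (2009) raised the probability to nearly 1. Bezerra et al. (2021) analyzed two marked vertices. For $k$ of them, they conjectured a peak of $1/2$ at time $\frac\pi2\sqrt{N/(2k)}$.

Self-loops offer another way to raise the probability. Wong (2015) introduced the lackadaisical quantum walk, and Høyer and Yu (2020) proved a quadratic speedup for one marked vertex on regular locally arc-transitive graphs. De Souza et al. (2023) divided the self-loop weight among $m$ loops and inverted the phase of only some of them. They reported probabilities close to 1 for up to twelve random non-adjacent marked vertices, with a fitted running time $O(\sqrt{(n+m)N})$. Giri (2025) proposed an oracle that inverts only the self-loop.

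For arbitrary marked sets, Krovi et al. (2016) and Ambainis et al. (2020) bounded the cost by square roots of hitting times, up to constant or logarithmic factors. Li (2026) recently proved lower bounds for all local algorithms, for one marked vertex on vertex-transitive graphs and for several on the square torus. These results concern orders of growth. To our knowledge, the optimal leading constant for multiple marked vertices on the hypercube was not known.

The obstacle is that the speed of the usual walk depends on how the marked vertices are arranged. A stopping time suited to a cluster overshoots for a scattered set. Random stopping times and repetition remove this difficulty at the price of a constant factor.

We make three contributions. First, we give a walk whose speed is asymptotically the same for all marked sets of size $k$ (Theorem 1). Second, we show that this speed is optimal (Theorem 2). Thus, for fixed $0<p<1$ and $k\le N/n^{30}$, the worst-case number of steps needed for success probability $p$ is
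$$
T_p(n,k)=(1+o(1))\arcsin(\sqrt p)\,\sqrt{\frac{nN}{2k\log_2(N/k)}}. \tag{1}
$$
Third, we obtain the optimal order for all $k\le N/2$ by changing only the oracle and the weight in the walk of de Souza et al. (Theorem 3).

Section 2 reviews the walks and fixes the model. Section 3 describes the proposed algorithms, and Section 4 prepares their analysis. Section 5 proves and discusses the theorems, and Section 6 concludes. Appendix A proves the isoperimetric inequality behind the constant in (1).

## 2 Lackadaisical quantum walks and local search on the hypercube

Let $V=\{0,1\}^n$, and let $M\subset V$ be the marked set, with $1\le |M|=k\le N/2$. Throughout,
$$
\mu=\frac kN,\qquad d=\log_2\frac Nk,\qquad \theta_*=\sqrt{\frac{2\mu d}{n}}.
$$
All constants implied by $O(\cdot)$ are absolute.

The coin space has $n$ directions $|i\rangle$ and $m$ self-loops $|\circlearrowleft_j\rangle$. We identify $|i,x\rangle$ with the arc $(x,y)$, where $y$ is $x$ with bit $i$ flipped. The shift $S$ reverses every arc and fixes every self-loop. For total loop weight $l$, the coin is
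$$
C=2|s^C\rangle\langle s^C|-I,\qquad
|s^C\rangle=\frac{1}{\sqrt{n+l}}\Big(\sum_i|i\rangle+\sqrt{l/m}\sum_j|\circlearrowleft_j\rangle\Big).
$$
The initial state is $\Psi_0=|s^C\rangle\otimes N^{-1/2}\sum_x|x\rangle$. De Souza et al. iterate $SCQ$, where $Q$ negates all $n$ directions and $s$ of the self-loops at each marked vertex. The walk of Shenvi et al., which we call $U$, has $l=0$ and uses the coin $C$ at unmarked vertices and $-I$ at marked ones.

A general *local algorithm* may also carry a workspace, and starts in any state independent of $M$. Each step applies a coin and then $S$. The coin is any unitary on the coin space and workspace that depends only on the time, the current vertex, and whether that vertex is marked. The algorithm succeeds if the final position, when measured, lies in $M$. We let $T_p(n,k)$ be the least number of steps with which one algorithm succeeds with probability at least $p$ for every $M$ of size $k$.

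Our lower bound allows more. At each step, $S$ may be replaced by any unitary independent of $M$ whose nonzero blocks join only equal or adjacent vertices. This is the $Z$-local model of Aaronson and Ambainis (2005).

We use the following case of the spectral lemma of Szegedy (2004).

**Lemma 1.** *Let $\Pi$ be an orthogonal projector and $S'$ a self-adjoint unitary. Suppose that $v=\Pi v$ is a unit vector with $\Pi S'v=\cos\theta\,v$, where $0<\theta<\pi$. Let $A$ and $F$ be the normalizations of $S'v+v$ and $S'v-v$. Then $A\perp F$, $\|A-v\|\le\theta/2$, and $S'(2\Pi-I)$ rotates their plane by $\theta$ from $A$ towards $F$.*

*Proof.* The unit vectors $v$ and $S'v$ make the angle $\theta$. The operator sends $v$ to $S'v$ and sends $S'v$ to $2\cos\theta\,S'v-v$. ∎

## 3 Article proposal

The walk $U$ rotates the uniform state towards a state $F$ concentrated around $M$. We will show that the angle per step is at least about $\theta_*$. To remove any excess speed, we periodically invert a part of $F$, so that the growth of this part cancels. Such cancellation is familiar from dynamical decoupling (Viola and Lloyd, 1998), and the part is selected by coherent rejection sampling (compare Ozols et al., 2013). The new task is to select a part of the correct size without knowing $M$.

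Assume $k\le N/n^{30}$ with $n$ large, and set
$$
q=n^{-3},\qquad \tau=n^5,\qquad \lambda=(1-d^{-1/4})\,\frac dn .
$$
The *killed walk* is the classical walk that, at each move, dies with probability $q$ and otherwise goes to a random neighbor. An *excursion* from $z\in M$ runs the killed walk until it returns to $M$ or dies. Its endpoint is the vertex of return, or $z$ if it dies. To *diffuse* from $z$ is to perform $j\ge0$ successive excursions, where $j$ is geometric with mean $\tau$.

**The test.** Given an arc $(x,y)$, proceed as follows.

1. Choose $x$ or $y$ at random, and run the killed walk from there until it is in $M$ or dies. Make up to $n^5$ independent attempts, stopping at the first that reaches $M$. If all die, output *none*.
2. Diffuse from the marked vertex reached, and call the endpoint $z$.
3. Make $n^2$ independent trials, each consisting of a diffusion from $z$ and one further excursion. Let $\hat\gamma$ be the fraction of trials in which this last excursion dies.
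4. Output *keep*, together with $z$, with probability $\lambda/\max(\lambda,\hat\gamma)$. Otherwise output *invert*.

The expected number of moves is $O(n^{10})$. We stop after $n^{12}$ moves and output *none* if the test is unfinished. By Markov's inequality, this changes each output probability by $O(n^{-2})$.

Let $W$ run the test reversibly in a workspace of polynomially many qubits, controlled by the arc, with the random choices prepared in superposition. To check whether a vertex is marked, the walker stores its arc in scratch registers and corrects the $n$ coordinates one at a time, taking a self-loop when a coordinate already agrees. It then reads the mark, returns, and erases the scratch registers. Hence $W$ costs $O(n^{13})$ steps and preserves the arc. The partial phase inversion is
$$
Z=W^\dagger(I-2\Pi_{\rm invert})W ,
$$
where $\Pi_{\rm invert}$ projects onto the output *invert*.

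Let $U_0$ act as $U$ when the workspace is $|0\rangle$, and as the identity otherwise. With $m=n$ self-loops this costs one step, since a waiting walker can store direction $i$ in loop $i$. We identify an arc vector $\xi$ with $\xi\otimes|0\rangle$.

**The regulated walk.** Given $0<\varphi\le\pi/2$, put $t=\lceil\varphi/(2n\theta_*)\rceil$. Starting from $\Psi_0$ with $l=0$, apply
$$
\big(U_0^{\,t}\,Z\,U_0^{\,t}\big)^n .
$$
Then apply $W$ and, if the output is *keep*, move to $z$.

**The loop-inversion walk.** Our second algorithm iterates $SCQ'$ from $\Psi_0$, where
$$
Q'=I-2\sum_{x\in M}\sum_{j=0}^{s-1}|\circlearrowleft_j,x\rangle\langle\circlearrowleft_j,x| .
$$
For $s=m=1$ this is the oracle of Giri (2025). We take the inverted weight $sl/m$ to be a small multiple of $\log_2(N/k)$.

## 4 Analysis setup

Inner products use counting measure. Let $P$ be the transition matrix of the simple random walk, and define
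$$
\nabla f(x,y)=\frac{f(x)-f(y)}{\sqrt{2n}},\qquad
\mathcal E(f,g)=\langle\nabla f,\nabla g\rangle=\langle f,(I-P)g\rangle .
$$
Write $\mathcal E(f)=\mathcal E(f,f)$. The eigenvalues of $I-P$ are $2j/n$ for $0\le j\le n$, so
$$
\|f\|^2\le\frac1N\Big(\sum_x f(x)\Big)^2+\frac n2\,\mathcal E(f). \tag{2}
$$

The next inequality is proved in Appendix A.

**Lemma 2.** *Let $f:V\to[0,1]$ equal 1 on a nonempty set $B$. For every $R\ge3$,*
$$
\sqrt{\frac{n\mathcal E(f)}{|B|}}\ \ge\ \Big(1-\frac1R\Big)\sqrt{\log_2\frac N{|B|}}-\sqrt{8R\Big(2+\ln\frac{\|f\|^2}{|B|}\Big)} .
$$

The leading term is that of the edge-isoperimetric inequality (Harper, 1964). Samorodnitsky (2017) extended that inequality to functions supported on $B$. Here $f$ may spread outside $B$.

In the rest of this section, $k\le N/n^{30}$ and $n$ is large. In particular, $30\log_2n\le d\le n$.

### 4.1 Escape probabilities of the marked set

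Let $K(z,z')$ be the probability that an excursion from $z$ returns to $M$ at $z'$ without dying. Reversing paths shows that $K$ is symmetric. Let $\gamma=(I-K)\mathbf 1$ be the probability of dying, and put
$$
c=\sum_{z\in M}\gamma(z),\qquad \Delta=I-K-\operatorname{diag}(\gamma),\qquad \Gamma=(I+\tau\Delta)^{-1},\qquad \bar\gamma=\Gamma\gamma .
$$
An excursion has transition matrix $I-\Delta$, so a diffusion has transition matrix $\Gamma$. Thus $\hat\gamma$ is an empirical estimate of $\bar\gamma(z)$.

We have $\langle g,\Delta g\rangle=\sum_{\{z,z'\}}K(z,z')(g(z)-g(z'))^2\ge0$. Since $u/(1+\tau u)^2\le1/(4\tau)$ for $u\ge0$,
$$
\langle\Gamma g,\Delta\Gamma g\rangle\le\frac{k}{4\tau}\qquad\text{for } g:M\to[0,1]. \tag{3}
$$

For $a:M\to[0,1]$, let $Ha(x)$ be the expected value of $a$ at the first marked vertex visited by the killed walk from $x$. Time zero counts, and dying first contributes zero. Put $L_q=I-(1-q)P$. Conditioning on the first move shows that $L_qHa$ is zero off $M$ and equals $(I-K)a$ on $M$. Therefore
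$$
(1-q)\mathcal E(Ha,Ha')+q\langle Ha,Ha'\rangle=\langle a,(I-K)a'\rangle,\qquad q\sum_xHa(x)=\langle\gamma,a\rangle . \tag{4}
$$
Let $h=H\mathbf 1>0$. From (2), (4), $c\le k$ and $0\le Ha\le h$, we obtain
$$
\|Ha\|^2\le\|h\|^2\le nc,\qquad \mathcal E(Ha,h)=\langle\gamma,a\rangle+O(c/n^2). \tag{5}
$$

**Lemma 3.** *We have $k/n\le\lambda k\le c\le k$, and $\sum_{z\in M}(\lambda-\bar\gamma(z))_+\le k/n$.*

*Proof.* For $B\subseteq M$, write $\gamma(B)=\sum_{z\in B}\gamma(z)$ and $\partial B=\sum_{z\in B,\,z'\in M\setminus B}K(z,z')$. We first show that
$$
\gamma(B)+\partial B\ge\lambda|B| . \tag{6}
$$
Let $f=H\mathbf 1_B$. By (4), the left side is $(1-q)\mathcal E(f)+q\|f\|^2$. We may assume that $B$ is nonempty and that this quantity is at most $d|B|/n$. Since $\sum f\le|B|/q$, inequality (2) gives $\|f\|^2\le d|B|$. Lemma 2 with $R=d^{1/3}$ now gives
$$
\mathcal E(f)\ge\big(1-O(d^{-1/3}\sqrt{\ln d})\big)\,d|B|/n .
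$$
This proves (6). The case $B=M$ gives $c\ge\lambda k$.

Next take $B_u=\{\bar\gamma\le u\}$. We have $\gamma=\bar\gamma+\tau\Delta\bar\gamma$, and $\langle\mathbf 1_{B_u},\Delta\bar\gamma\rangle\le0$ because $B_u$ is a sublevel set. Hence $\gamma(B_u)\le u|B_u|$, and (6) gives $(\lambda-u)|B_u|\le\partial B_u$. Integrating over $0\le u\le\lambda$, and then using Cauchy–Schwarz and (3),
$$
\frac12\sum_z(\lambda-\bar\gamma(z))_+^2\le\sum_{\{z,z'\}}K(z,z')\,|\bar\gamma(z)-\bar\gamma(z')|\le\frac{k}{\sqrt{8\tau}} .
$$
A second use of Cauchy–Schwarz bounds the required sum by $k(2\tau)^{-1/4}\le k/n$. ∎

### 4.2 The rotation plane

Let $\phi\ge0$ minimize $\mathcal E(\phi)$ among unit vectors vanishing on $M$, and write the minimum as $1-\cos\theta>0$. Then $P\phi=\cos\theta\,\phi$ off $M$. Testing with the indicator of $V\setminus M$ gives $1-\cos\theta\le2\mu$, so (2) implies
$$
\|\phi-N^{-1/2}\mathbf 1\|^2\le2n\mu . \tag{7}
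$$
Apply Lemma 1 to $v=|s^C\rangle\otimes\phi$, with $\Pi$ projecting onto the states $|s^C,x\rangle$ for $x\notin M$. The walk $U$ rotates a plane with orthonormal basis $A,F$ by $\theta$, where
$$
SA=A,\qquad \|A-\Psi_0\|=O(\sqrt{n\mu}),\qquad F=-\nabla\phi/\|\nabla\phi\| .
$$

Let $\mathcal F$ be the space of antisymmetric arc vectors whose outgoing amplitudes sum to zero at every unmarked vertex. Both the coin and the shift negate these vectors, so $U$ fixes them. Among antisymmetric vectors, the orthogonal complement of $\mathcal F$ is $\{\nabla g:\ g|_M=0\}$. In particular, $\mathcal F$ is orthogonal to $A$ and $F$. This use of flows follows Belovs (2013) and Piddock (2019).

**Lemma 4.** *For every $a:M\to[0,1]$, the vector $\nabla Ha$ is within $2\sqrt c/n^2$ of $\operatorname{span}(F)\oplus\mathcal F$. Moreover,*
$$
\|F-\nabla h/\sqrt c\|=O(n^{-2}),\qquad \theta^2=\frac{2c}{N}\big(1+O(n^{-2})\big).
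$$

*Proof.* Let $w=Ha$. The component of $\nabla w$ orthogonal to $F$ and $\mathcal F$ is $\nabla g$, for some $g$ vanishing on $M$. Since $0=\mathcal E(g,\phi)=(1-\cos\theta)\langle g,\phi\rangle$, estimate (7) gives $(\sum g)^2/N\le2n\mu\|g\|^2$. By (2), $\|g\|^2\le n\mathcal E(g)$. As $L_qw=0$ off $M$, (5) yields
$$
\mathcal E(g)=\mathcal E(g,w)=-\frac q{1-q}\langle g,w\rangle\le2qn\sqrt{c\,\mathcal E(g)} .
$$
This is the first claim.

The vector $\nabla h=-\nabla(1-h)$ is orthogonal to $\mathcal F$, so it is within $2\sqrt c/n^2$ of $\langle F,\nabla h\rangle F$. By (5), its norm is $\sqrt c\,(1+O(n^{-2}))$. By (5) and (7),
$$
\langle F,\nabla h\rangle=\sqrt{1-\cos\theta}\,\langle\phi,1-h\rangle=\sqrt{N(1-\cos\theta)}\,\big(1+O(\sqrt{n\mu})\big)>0 .
$$
Comparing these expressions proves the other two claims. ∎

## 5 Results and discussion

We first measure the part of $F$ that the inversion preserves. Keep the assumptions of Section 4.1, and write
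$$
\tfrac12(I+Z)F=\beta G,\qquad \|G\|=1,\quad \beta\ge0 .
$$
Let $\mathcal N$ be the span of $A$, $F$, $\mathcal F$, and all arc states whose workspace is orthogonal to $|0\rangle$.

**Lemma 5.** *The following hold for every $M$ of size $k$.*

1. *$\beta^2\ge d/(2n)$ and $\beta\theta=\theta_*(1+O(d^{-1/4}))$.*
2. *$G$ is within $O(n^{-3/2})$ of $\mathcal N$, with $\langle A,G\rangle=0$ and $\langle F,G\rangle=\beta$.*
3. *The output in $WG$ is keep with probability $1-O(1/n)$. The output in $WA$ is none with probability $1-O(n^{-22})$.*

*Proof.* Let $\alpha(x,y)$ be the probability that the test does not output *invert*. The component of $\beta G$ with workspace $|0\rangle$ is the pointwise product $\alpha F$. Since $(I+Z)/2$ is a projector, $\langle F,G\rangle=\beta$ and $\beta^2=\langle F,\alpha F\rangle$. Since $\alpha$ is symmetric, $\alpha F$ is antisymmetric, and so $\langle A,G\rangle=0$.

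Let $a_0(z)$ be the probability of *keep* given $z$, in the test without the cutoff. Put $a=\Gamma a_0$ and $w=Ha$. We claim that
$$
\|\alpha F-\nabla w/\sqrt c\|=O(n^{-2}). \tag{8}
$$
Without the cutoff, the probability that stage 1 fails and the probability of *keep* given that it succeeds are, respectively,
$$
\nu=\Big(1-\frac{h(x)+h(y)}2\Big)^{n^5},\qquad \rho=\frac{w(x)+w(y)}{h(x)+h(y)} .
$$
Thus $|\alpha-\rho|\le\nu+O(n^{-2})$.

If $h>n^{-4}$ at some endpoint of the arc, then $\nu\le e^{-n/2}$. Put $h'=\min(h,n^{-4})$. The remaining arcs contribute to $\|\nabla h\|^2$ at most
$$
\mathcal E(h',h)\le\frac{\langle h',L_qh\rangle}{1-q}=\frac{c\,n^{-4}}{1-q}.
$$
Therefore
$$
\|\nu\nabla h\|=O(\sqrt c/n^2). \tag{9}
$$

Next let $r=w/h$. On each arc,
$$
\nabla w-\rho\nabla h=\frac{2h(x)h(y)}{h(x)+h(y)}\,\nabla r .
$$
The harmonic mean is at most the geometric mean. Expanding the square then gives
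$$
\begin{aligned}
(1-q)\|\nabla w-\rho\nabla h\|^2
&\le\frac{1-q}{2n}\sum_{(x,y)}h(x)h(y)\big(r(x)-r(y)\big)^2\\
&=\langle w,L_qw\rangle-\langle w^2/h,L_qh\rangle=\langle a,\Delta a\rangle .
\end{aligned}
$$
By (3) and Lemma 3, the last expression is at most $k/(4\tau)\le c/n^4$. Together with (9) and Lemma 4, this proves (8).

Equations (5) and (8), with Lemma 4, show that
$$
c\beta^2=\langle\gamma,a\rangle+O(c/n^2)=\langle\bar\gamma,a_0\rangle+O(k/n^2).
$$
The function $\kappa(u)=\lambda/\max(\lambda,u)$ satisfies $u|\kappa(u')-\kappa(u)|\le|u'-u|$. Hence
$$
\big|\bar\gamma(z)a_0(z)-\min(\bar\gamma(z),\lambda)\big|\le\mathbb E\,|\hat\gamma-\bar\gamma(z)|\le\frac1{2n}.
$$
Summing over $z$ and applying Lemma 3, we obtain
$$
c\beta^2=\lambda k+O(k/n). \tag{10}
$$
Since $c\le k$ and $\theta^2=(2c/N)(1+O(n^{-2}))$, this proves part 1. By (8) and Lemma 4, $\beta G$ is within $O(n^{-2})$ of $\mathcal N$. Dividing by $\beta$ completes part 2.

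The state $WG$ has no *invert* component. Its probability of *none* is $(\langle F,\nu F\rangle+O(n^{-2}))/\beta^2=O(1/n)$, by (9) and Lemma 4. On a uniformly random arc, stage 1 succeeds with probability at most $n^5\sum h/N\le n^8\mu\le n^{-22}$. As $\|A-\Psi_0\|=O(n^{-14})$, part 3 follows. ∎

Equation (10) is the purpose of the test. Both $\theta$ and $\beta$ depend on the unknown quantity $c$, which cancels in their product.

**Theorem 1.** *Let $1\le k\le N/n^{30}$ and $0<\varphi\le\pi/2$. The regulated walk takes $(\varphi+O(1/n))/\theta_*$ steps. For every marked set of size $k$, it succeeds with probability at least $\sin^2\varphi-O(d^{-1/4})$.*

*Proof.* The number of steps is $2nt+O(n^{14})$, and $\theta_*\le\sqrt2\,n^{-15}$. This gives the first claim.

Put $\eta=t\theta$. By Lemma 5, $\eta=O(1/(n\beta))$, so $\eta^2=O(1/(nd))$. On $\mathcal N$ we have $U_0^t=e^{\eta J}$, where $J=|F\rangle\langle A|-|A\rangle\langle F|$. Write $\approx$ for equality up to a vector of norm $O(\eta^2+n^{-3/2})$. Lemma 5 gives
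$$
U_0^tA\approx A+\eta F,\qquad U_0^tF\approx F-\eta A,\qquad U_0^tG\approx G-\eta\beta A,
$$
$$
ZA\approx A,\qquad ZF=2\beta G-F,\qquad ZG=G .
$$
Consequently,
$$
U_0^tZU_0^t\,A\approx A+2\eta\beta G,\qquad U_0^tZU_0^t\,G\approx G-2\eta\beta A .
$$
On the plane of $A$ and $G$, one round therefore agrees with the rotation by $2\eta\beta$, up to $O(\eta^2+n^{-3/2})$.

By unitarity, the errors of the $n$ rounds add up to $O(1/d+n^{-1/2})$. The total angle is $2nt\theta\beta=\varphi+O(d^{-1/4})$. The state after the rounds is thus within $O(d^{-1/4})$ of $\cos\varphi\,A+\sin\varphi\,G$. By part 3 of Lemma 5, the final test outputs *keep* with probability $\sin^2\varphi+O(d^{-1/4})$, and in that case $z$ is marked. ∎

We turn to the lower bound. Comparing marked and unmarked runs through a weight that vanishes on $M$ is the idea of Li (2026). We use the indicator of the unmarked vertices as the weight. To keep the sharp constant we measure progress by an angle, as Dohotaru and Høyer (2009) did for unstructured search.

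**Theorem 2.** *Let $1\le k\le N/2$. If a local algorithm with $T$ steps succeeds with probability at least $p$ for every marked set of size $k$, then*
$$
\arcsin\sqrt p\ \le\ \arcsin\sqrt\mu+\big(1+O(1/d)\big)\,T\theta_* .
$$

*Proof.* The first $k$ vertices in binary order form a disjoint union of subcubes, whose sizes $2^j$ are the terms of the binary expansion of $k$. The number of boundary edges of this set is at most
$$
\sum_j2^j(n-j)=kd+\sum_j2^j\log_2\frac k{2^j}\le kd+k\sum_{i\ge0}\frac{i+1}{2^i}=k(d+4).
$$
Let $M$ be its image under a uniformly random automorphism of the hypercube. Each vertex is marked with probability $\mu$. The probability $b=\Pr(x\notin M,\ y\in M)$ is the same for all arcs, and $b\le\mu\min(1,(d+4)/n)$.

For random vectors with mean squared norm 1, define $\angle(\xi,\xi')=\arccos\operatorname{Re}\mathbb E\langle\xi,\xi'\rangle$. This is the spherical metric of a Hilbert space, and each step of the algorithm preserves it.

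Let $\psi_j$ be the state after $j$ steps, and let $\zeta_j$ be the state when no vertex is marked. Let $\Pi$ project onto positions outside $M$, and put $\chi_j=\Pi\zeta_j/\sqrt{1-\mu}$. Then
$$
\angle(\psi_0,\chi_0)=\arcsin\sqrt\mu,\qquad \angle(\psi_T,\chi_T)\ge\arcsin\sqrt p .
$$

Write $\zeta_{j+1}=S\xi$. The two runs use the same coin outside $M$, so the true step maps $\chi_j$ to $S\Pi\xi/\sqrt{1-\mu}$. Let $S_{\rm off}$ be the part of $S$ that changes the position. It equals $(S-YSY)/2$, where $Y$ multiplies by the parity sign of the position. Hence $\|S_{\rm off}\|\le1$. Also,
$$
\mathbb E[\Pi S\Pi]=(1-\mu)S-bS_{\rm off}.
$$
The angle between the image of $\chi_j$ and $\chi_{j+1}$ is therefore at most
$$
\arccos\Big(1-\frac b{1-\mu}\Big)\le\big(1+O(1/d)\big)\theta_* ,
$$
where we used $\mu\le1/d$. The triangle inequality over the $T$ steps completes the proof. ∎

Theorems 1 and 2 prove (1). For example, if $k=2^{\delta n}$ with fixed $0\le\delta<1$, success probability $1-o(1)$ costs asymptotically
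$$
\frac{\pi}{2\sqrt{2(1-\delta)}}\sqrt{\frac Nk}
$$
steps. If $N/k\to\infty$ and $d=o(n)$, no local algorithm attains Grover's order $\sqrt{N/k}$ on all marked sets.

The regulated walk needs a workspace and time-dependent coins. The optimal order can be reached without either.

**Theorem 3.** *Let $1\le k\le N/2$ and $0<\varepsilon\le1$. Choose $1\le s\le m$ and $l\le n$ with $sl/m=\varepsilon d$. For every marked set of size $k$, the loop-inversion walk succeeds with probability $1-O(\varepsilon)$ after*
$$
T=\Big\lceil\frac\pi4\sqrt{\frac{(n+l)N}{\varepsilon k\log_2(N/k)}}\ \Big\rceil
$$
*steps.*

*Proof.* Let $E_j$ be the squared norm of the component of $\mathbf 1_M$ in the eigenspace of $I-P$ with eigenvalue $2j/n$. The small-set expansion theorem (O'Donnell, 2014, Section 9.5) states that $\sum_jE_ju^j\le k\mu^{(1-u)/(1+u)}$ for $0\le u\le1$. Integrating it, in the manner of Talagrand (1994), gives
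$$
\sum_{j\ge1}\frac{E_j}{2j}\le\sum_{j\ge0}\frac{E_j}{j+1}\le k\int_0^1\mu^{(1-u)/2}\,du\le\frac{3k}d .
$$
By Cauchy–Schwarz, every real $f$ satisfies
$$
\langle\mathbf 1_M-\mu\mathbf 1,f\rangle^2\le\frac{3k}{d}\,n\mathcal E(f). \tag{11}
$$

Let the unit vector $f\ge0$ minimize $n\mathcal E(f)+2\varepsilon d\,\|f\mathbf 1_M\|^2$. Call the minimum $\kappa$, and put $y=\|f\mathbf 1_M\|/\sqrt\mu$. The constant vector shows that $0<\kappa\le2\varepsilon d\mu$. Hence $y\le1$ and $n\mathcal E(f)\le2\varepsilon d\mu(1-y^2)$.

Since $d\mu\le1$, (2) gives $\sum f\ge\sqrt{N(1-\varepsilon)}$. Combining (11) with $\langle\mathbf 1_M,f\rangle\le yk/\sqrt N$, we find
$$
1-y\le\varepsilon+\sqrt{12\varepsilon(1-y)} .
$$
Thus $1-y\le14\varepsilon$ and $\kappa=2\varepsilon d\mu(1-O(\varepsilon))$.

The operator $S'=SQ'$ is a self-adjoint unitary, and $(SCQ')^T=Q'(S'C)^TQ'$. The compression of $S'$ to the states $|s^C,x\rangle$ is
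$$
I-\frac{n(I-P)+2\varepsilon d\operatorname{diag}(\mathbf 1_M)}{n+l}.
$$
Lemma 1 therefore applies to $v=|s^C\rangle\otimes f$. It gives vectors $A',F'$ and an angle $\vartheta$ with $1-\cos\vartheta=\kappa/(n+l)$.

Put $\sigma^2=\varepsilon d\mu/(n+l)\le\varepsilon$. Then $\vartheta=2\sigma(1+O(\varepsilon))$, so $T\vartheta=\pi/2+O(\sqrt\varepsilon)$. Moreover, $\|Q'\Psi_0-\Psi_0\|=2\sigma$ and $\|\Psi_0-A'\|=O(\sqrt\varepsilon)$. The final state is thus within $O(\sqrt\varepsilon)$ of $Q'F'$.

The squared norm of $F'$ on the inverted loops is $2\varepsilon d\mu y^2/\kappa\ge y^2=1-O(\varepsilon)$. These loops are at marked vertices, so the unmarked part of the final state has norm $O(\sqrt\varepsilon)$. ∎

For a small fixed $\varepsilon$, Theorem 2 shows that this order is optimal for all $k\le N/2$. The bound is smaller than the fitted bound of de Souza et al. by a factor of order at least $\sqrt{k\log_2(N/k)}$. The same order also follows from (11) and the algorithm of Krovi et al., which uses phase estimation. Theorem 3 obtains it by iterating one fixed operator.

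The change of oracle is necessary, even for non-adjacent marked vertices. To see this, mark the $n$ neighbors of the vertex $0$. In $\Psi_0$, set the loop amplitudes at marked vertices to zero, and multiply by $-(n-1)$ all amplitudes at $0$ and on arcs into $0$.

The resulting vector is fixed by $S$. It is proportional to $|s^C\rangle$ at each unmarked vertex, and both $Q$ and $C$ negate it at each marked vertex. It is therefore a stationary state of $SCQ$, of the kind studied by Prūsis et al. (2016). Its distance from $\Psi_0$ is $O(n/\sqrt N)$. On this marked set, the walk $SCQ$ has success probability $O(n^2/N)$ at all times and for all $l,m,s$.

## 6 Conclusions

We have determined the worst-case cost of finding one of $k$ marked vertices on the hypercube, with its leading constant, for every known $k\le N/n^{30}$. The isoperimetric inequality shows that no marked set makes the basic walk asymptotically slower than $\theta_*$. A partial phase inversion slows every set to this common speed, and unions of subcubes show that no local algorithm can do better.

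Theorem 1 is asymptotic. We did not optimize the exponent 30, and the theorem says nothing about dimensions small enough to simulate. For $N/n^{30}<k\le N/2$, Theorems 2 and 3 determine the order of the cost for success probability near 1, but its leading constant remains open. It is also open whether a time-independent walk without workspace can attain (1).

## References

- S. Aaronson and A. Ambainis (2005). Quantum search of spatial regions. *Theory of Computing* 1, 47–79.
- A. Ambainis, A. Gilyén, S. Jeffery and M. Kokainis (2020). Quadratic speedup for finding marked vertices by quantum walks. *STOC*.
- A. Belovs (2013). Quantum walks and electric networks. arXiv:1302.3143.
- G. A. Bezerra, P. H. G. Lugão and R. Portugal (2021). Quantum walk-based search algorithms with multiple marked vertices. arXiv:2103.12878.
- C. Dohotaru and P. Høyer (2009). Exact quantum lower bound for Grover's problem. *Quantum Inf. Comput.* 9, 533–540.
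- P. R. Giri (2025). Quantum walk search by Grover search on coin space. arXiv:2503.04031.
- L. H. Harper (1964). Optimal assignments of numbers to vertices. *J. SIAM* 12, 131–135.
- P. Høyer and Z. Yu (2020). Analysis of lackadaisical quantum walks. arXiv:2002.11234.
- H. Krovi, F. Magniez, M. Ozols and J. Roland (2016). Quantum walks can find a marked element on any graph. *Algorithmica* 74, 851–907.
- W. Li (2026). Electrostatic limits on quantum spatial search. arXiv:2610.23560.
- R. O'Donnell (2014). *Analysis of Boolean Functions*. Cambridge University Press.
- M. Ozols, M. Roetteler and J. Roland (2013). Quantum rejection sampling. *ACM Trans. Comput. Theory* 5(3).
- S. Piddock (2019). Quantum walk search algorithms and effective resistance. arXiv:1912.04196.
- V. Potoček, A. Gábris, T. Kiss and I. Jex (2009). Optimized quantum random-walk search algorithms. arXiv:0805.4347.
- K. Prūsis, J. Vihrovs and T. G. Wong (2016). Stationary states in quantum walk search. arXiv:1608.00136.
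- A. Samorodnitsky (2017). An inequality for functions on the Hamming cube. *Combin. Probab. Comput.* 26, 468–480.
- N. Shenvi, J. Kempe and K. B. Whaley (2003). A quantum random walk search algorithm. arXiv:quant-ph/0210064.
- L. S. de Souza, J. H. A. de Carvalho, H. C. T. Santos and T. A. E. Ferreira (2023). Multi-self-loop lackadaisical quantum walk with partial phase inversion. arXiv:2305.01121.
- M. Szegedy (2004). Quantum speed-up of Markov chain based algorithms. *FOCS*.
- M. Talagrand (1994). On Russo's approximate zero-one law. *Ann. Probab.* 22, 1576–1587.
- L. Viola and S. Lloyd (1998). Dynamical suppression of decoherence in two-state quantum systems. *Phys. Rev. A* 58, 2733.
- T. G. Wong (2015). Grover search with lackadaisical quantum walks. arXiv:1502.04567.

## Appendix A. Proof of the isoperimetric inequality

We prove Lemma 2 by revealing a uniform element of $B$ one bit at a time, as in entropy proofs of the edge-isoperimetric inequality.

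For $0<t\le1$, let $B_t=\{f\ge t\}\supseteq B$. Let $v$ range over the prefixes, of length $0$ to $n-1$, of elements of $B$. Let $N_v$ be the number of elements of $B$ that begin with $v$, and let $p_v$ be the fraction of these whose next bit is 0. Define $p_v(t)$ in the same way using $B_t$. Put
$$
D_v^2=\sum_y\big(f(v0y)-f(v1y)\big)^2,\qquad\text{so that}\qquad\sum_vD_v^2\le n\mathcal E(f).
$$

Let $\mathrm{KL}$ denote binary relative entropy, with natural logarithms. The chain rule gives
$$
\sum_v\frac{N_v}{|B|}\mathrm{KL}\big(p_v\,\|\,\tfrac12\big)=\ln\frac N{|B|},\qquad
\sum_v\frac{N_v}{|B|}\mathrm{KL}\big(p_v\,\|\,p_v(t)\big)=\ln\frac{|B_t|}{|B|}.
$$
We have $|B_t|\le\|f\|^2/t^2$ and
$$
\mathrm{KL}(p\,\|\,\tfrac12)=\sum_{j\ge1}\frac{(2p-1)^{2j}}{2j(2j-1)}\le(2p-1)^2\ln2 .
$$
Writing $I_v=\int_0^1\mathrm{KL}(p_v\|p_v(t))\,dt$, it follows that
$$
\sum_v\frac{N_v}{|B|}(2p_v-1)^2\ge\log_2\frac N{|B|},\qquad
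\sum_v\frac{N_v}{|B|}I_v\le2+\ln\frac{\|f\|^2}{|B|}.
$$
By the triangle inequality in $\ell^2$ with weights $N_v/|B|$, it suffices to prove, for each $v$, that
$$
\Big(1-\frac1R\Big)|2p_v-1|\le\frac{D_v}{\sqrt{N_v}}+\sqrt{8RI_v}. \tag{12}
$$

Fix $v$. The case $p_v=1/2$ is trivial, so by symmetry assume $p=p_v>1/2$. Put
$$
r=\min\Big(R,\frac p{1-p}\Big),\qquad u_0=pN_v,\qquad \nu_i(t)=|\{y:f(viy)\ge t\}|\quad(i=0,1),
$$
with $r=R$ if $p=1$. Note that $\nu_0(t)\ge u_0$.

Let $\Phi$ vanish on $[0,u_0/r]$, satisfy $\Phi(u_0r^j)=j+1$ for integers $j\ge-1$, and be linear between these points. Then
$$
\int_0^\infty\Phi'(u)^2du=\frac1{u_0(1-1/r)^2},\qquad u\Phi'(u)\le\frac1{1-1/r},
$$
and $\Phi(u)-\Phi(u/r)=1$ for $u\ge u_0$. Define $\delta(t)=\min\{1,\ln_+(r\nu_1(t)/\nu_0(t))\}$, where $\ln_+u=\ln\max(1,u)$. The last two properties imply
$$
(1-1/r)\,\big|\Phi(\nu_0(t))-\Phi(\nu_1(t))\big|\ge1-1/r-\delta(t),
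$$
the case $\delta(t)=1$ being trivial.

Let $f_i^*(u)$ be the $\lceil u\rceil$-th largest of the values $f(viy)$, and zero when $u$ exceeds their number. Sorting two vectors does not increase their Euclidean distance. Fubini's theorem and Cauchy–Schwarz therefore give
$$
\int_0^1\big|\Phi(\nu_0(t))-\Phi(\nu_1(t))\big|\,dt=\int_0^\infty\Phi'(u)\,|f_0^*(u)-f_1^*(u)|\,du\le\frac{D_v}{\sqrt{u_0}\,(1-1/r)} .
$$
For either value of $r$, we have $\sqrt p\,(1-1/r)\ge(1-1/R)(2p-1)$. Hence
$$
\frac{D_v}{\sqrt{N_v}}\ge\Big(1-\frac1R\Big)(2p-1)-\int_0^1\delta(t)\,dt . \tag{13}
$$

Finally, let $\Lambda(u)=1/(1+e^{-u})$. Whenever $\delta=\delta(t)>0$,
$$
p_v(t)\le\Lambda(\ln r-\delta)\le\Lambda(\ln r)\le p .
$$
Relative entropy decreases when its arguments move towards each other, and $\Lambda'\ge1/(4R)$ on $[-1,\ln R]$. Thus
$$
\mathrm{KL}(p\,\|\,p_v(t))\ge\mathrm{KL}\big(\Lambda(\ln r)\,\|\,\Lambda(\ln r-\delta)\big)=\int_0^\delta(\delta-u)\Lambda'(\ln r-u)\,du\ge\frac{\delta^2}{8R}.
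$$
It follows that $\int_0^1\delta(t)\,dt\le\sqrt{8RI_v}$. With (13), this proves (12), and hence Lemma 2. ∎
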